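\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}

\begin{document}

\title[The trichotomy in a shifting environment]{A short proof of the trichotomy for the diffusive logistic equation with a free boundary in a shifting environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the diffusive logistic equation with a Stefan free boundary, in a habitat whose unfavourable part advances at speed $c>0$. Du, Wei and Zhou proved that if $c$ is below the semi-wave speed $c_0$, then every solution exhibits {\it vanishing}, {\it borderline spreading} or {\it spreading}. We give a short proof of this theorem which uses no zero number argument. If the lead of the front over the unfavourable region is bounded above, a weighted energy identity decides the long-time behavior. If it is not, an explicit subsolution starts the spreading. The borderline profile is found by shooting. The same arguments give vanishing for $c\ge c_0$ and the sharp threshold for initial functions of the form $\sigma\phi$.
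\end{abstract}
\maketitle

\section{Introduction}

Whether a population can keep up with a moving climate is often studied through equations of the form $u_t=du_{xx}+F(x-ct,u)$ on the real line. A bounded favourable zone is treated in \cite{BDNZ}, and a receding favourable half-line in \cite{LBSF}. Du, Wei and Zhou \cite{DWZ} introduced a version of the second situation in which the population has a sharp front $x=h(t)$:
\begin{equation}\label{MP}
\begin{cases}
u_t=du_{xx}+A(x-ct)u-bu^2, & t>0,\ 0<x<h(t),\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
h(0)=h_0,\quad u(0,x)=u_0(x), & 0\le x\le h_0.
\end{cases}
\end{equation}
Here $b,c,d,\mu,h_0>0$. The growth rate $A$ is Lipschitz continuous, equals $a_0\le0$ on $(-\infty,-l_0]$, increases strictly on $[-l_0,0]$, and equals $a>0$ on $[0,\infty)$. The initial function satisfies
\begin{equation}\label{u0}
u_0\in C^2([0,h_0]),\quad u_0'(0)=u_0(h_0)=0,\quad u_0'(h_0)<0,\quad u_0>0\text{ on }[0,h_0).
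\end{equation}

The homogeneous problem, with $A\equiv a$, is due to Du and Lin \cite{DL}. Put $f(s)=as-bs^2$. By \cite[Proposition 2.1]{BDK}, there is exactly one pair $(c_0,q_{c_0})$ such that
\begin{equation}\label{semi}
\begin{cases}
dq_{c_0}''-c_0q_{c_0}'+f(q_{c_0})=0,\quad q_{c_0}'>0\quad\text{on }[0,\infty),\\
q_{c_0}(0)=0,\quad \mu q_{c_0}'(0)=c_0,\quad q_{c_0}(\infty)=a/b.
\end{cases}
\end{equation}
The number $c_0$ is the speed of a successful invasion in the homogeneous problem. Our purpose is to give simpler proofs of the following two theorems of \cite{DWZ}.

\begin{theo}\label{tri}
Let $0<c<c_0$. There is exactly one pair $(L_*,V_*)$ satisfying
\begin{equation}\label{V}
\begin{cases}
dV_*''+cV_*'+A(y)V_*-bV_*^2=0,\quad V_*>0\quad\text{for }y<L_*,\\
V_*(-\infty)=V_*(L_*)=0,\quad -\mu V_*'(L_*)=c,
\end{cases}
\end{equation}
and $L_*>-l_0$. As $t\to\infty$, the solution of \eqref{MP} behaves in exactly one of three ways.

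\smallskip\noindent
{\bf (i) Vanishing:} $h(t)$ has a finite limit and $\max_{0\le x\le h(t)}u(t,x)\to0$.

\smallskip\noindent
{\bf (ii) Spreading:} $h(t)/t\to c_0$ and, for every small $\epsilon>0$,
\[
\max_{(c+\epsilon)t\le x\le(1-\epsilon)h(t)}|u(t,x)-a/b|\to0,\qquad
\max_{0\le x\le(c-\epsilon)t}u(t,x)\to0.
\]

\noindent
{\bf (iii) Borderline spreading:} $h(t)-ct\to L_*$ and
\[
\max_{0\le x\le h(t)}|u(t,x)-V_*(x-h(t)+L_*)|\to0.
\]
\end{theo}

\begin{theo}\label{fast}
If $c\ge c_0$, then vanishing occurs for every $u_0$ satisfying \eqref{u0}.
\end{theo}

The main difficulty is to exclude oscillations of
\[
g(t):=h(t)-ct.
\]
The proof in \cite{DWZ} counts the intersections of $u$ with several families of stationary profiles in the moving frame. It uses Angenent's zero number theorem \cite{Ang} and unique continuation, and it has to follow the zeros that reach the free boundary. We replace all of this by two observations.

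First, in the moving frame the problem has a Lyapunov functional, up to an exponentially small error. We add a suitable multiple of $e^{cg/d}$ to the usual weighted energy. The terms that the free boundary contributes to the time derivative then combine into a negative multiple of $e^{cg/d}(h'-c)^2(h'+c)$. Hence, if $g$ is bounded above, each of its finite cluster values gives a solution of \eqref{V}, and there is at most one such solution.

Second, if $g$ is not bounded above, then $h'\ge c$ whenever $g$ reaches a new maximum. By the Stefan condition, $u$ is not small behind the front at these times. The unfavourable region is far away, so $u$ has time to grow above a compactly supported wave that travels faster than $c$.

\begin{remark}
(i) We take for granted the two facts needed to state the theorems, namely the unique global solvability of \eqref{MP} and the existence of the semi-wave \eqref{semi}. Beyond these we use only elementary ODE theory, the maximum principle, the Hopf lemma, and the local $L^p$ and Schauder estimates for linear parabolic equations \cite{Lie}. No result on long-time behavior is quoted, even for $A\equiv a$.

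(ii) Exponentially weighted energies go back to Fife and McLeod \cite{FM}. For shifting habitats without a free boundary they were used by Bouhours and Nadin \cite{BN}; see also the trichotomy of Bouhours and Giletti \cite{BG}. Unweighted energy and mass identities for a Stefan problem with reaction are used in \cite{GST}. We are not aware of an earlier occurrence of the identity \eqref{energy}.

(iii) Several auxiliary devices are borrowed, and are proved again here. The barriers in Lemma \ref{bounds}(i) and (ii) follow \cite{DL} and \cite{FM,DMZ}, respectively. Compactly supported waves appear in \cite{GLZ} and serve as subsolutions in \cite{DWZ}. The Wronskian argument in Lemma \ref{profile} is a form of the usual comparison principle for logistic equations \cite{DM}. The translation argument in Step 3 of Section 4 is that of \cite{DWZ}.
\end{remark}

Related classifications have been obtained by zero number arguments for a free boundary problem with advection \cite{GLZ}, and for one with a prescribed moving rear boundary \cite{Mat}. For \eqref{MP}, the spreading case is described more precisely in \cite{LD}. Free boundary models in which the climate shift favours the species are studied in \cite{HHSD,DLN}.

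Section 2 contains the a priori bounds and the ODE results. Theorem \ref{tri} is proved in Section 3. We deduce the sharp threshold in Section 4 and Theorem \ref{fast} in Section 5.

\section{Preliminary results}

In this section $c>0$ is arbitrary. We write $\kappa=c/d$ and $M=\max\{a/b,\|u_0\|_\infty\}$.

\subsection{Comparison and a priori bounds}

Problem \eqref{MP} has a unique global classical solution, with $u>0$ for $0\le x<h(t)$; see \cite[Section 2]{DL} and \cite[Section 2.1]{DWZ}. Here $h\in C^1([0,\infty))$, the functions $u,u_x$ are continuous up to the boundary, and so are $u_t,u_{xx}$ for $t>0$. We set $u=0$ for $x>h(t)$. Seen from the front, the solution is $w(t,z):=u(t,h(t)-z)$, and for $0<z<h(t)$ it satisfies
\begin{equation}\label{w}
w_t=dw_{zz}-h'w_z+A(g-z)w-bw^2,\qquad w(t,0)=0,\quad \mu w_z(t,0)=h'.
\end{equation}

Let $\xi<H$ be $C^1$ functions of $t\ge T$, and let $U\ge0$ be defined for $\xi(t)\le x\le H(t)$, with the regularity just described. We call $(U,H)$ a {\it supersolution} if
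\[
U_t\ge dU_{xx}+A(x-ct)U-bU^2,\qquad U(t,H(t))=0,\qquad H'\ge-\mu U_x(t,H(t)),
\]
and a {\it subsolution} if both inequalities are reversed.

\begin{lem}\label{comp}
Let $(u_1,h_1)$ be a subsolution and $(u_2,h_2)$ a supersolution, with $u_2>0$ for $\xi<x<h_2$. Assume that $u_1\le u_2$ at $t=T$, and that $h_1<h_2$ for $t>T$ close to $T$. Assume also that either $u_1\le u_2$ on $x=\xi(t)$, or $\xi\equiv0$ and $\partial_xu_2\le0\le\partial_xu_1$ on $x=0$. Then for all $t>T$ we have $h_1(t)<h_2(t)$, and $u_1<u_2$ on $(\xi(t),h_1(t)]$.
\end{lem}

\begin{proof}
Let $t_*\in(T,\infty]$ be the first time at which $h_1=h_2$. Up to that time, the weak and strong maximum principles give $u_1<u_2$ for $\xi<x<h_1$. If $t_*<\infty$, the Hopf lemma gives $\partial_x(u_2-u_1)<0$ at $(t_*,h_1(t_*))$. Then $h_2'(t_*)>h_1'(t_*)$, which is impossible at a first contact.
\end{proof}

\begin{lem}\label{bounds}
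There is a constant $C$ such that, for all $t>0$,
\begin{itemize}
\item[(i)] $u\le M$ and $0<h'(t)\le C$;
\item[(ii)] $h(t)\le c_0t+C$;
\item[(iii)] $u(t,x)\le C/(1+ct-l_0-x)$ for $0\le x\le ct-l_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The maximum principle and the Hopf lemma give $u\le M$ and $h'>0$. Let $B(z)=M(2\gamma z-\gamma^2z^2)$ on $[0,1/\gamma]$, with $\gamma>1/h_0$. For large $\gamma$ we have $B(z)\ge M\gamma z\ge w(0,z)$ and
\[
-dB''+h'B'\ge2dM\gamma^2\ge aM\ge w_t-dw_{zz}+h'w_z.
\]
Since $B(0)=0$ and $B(1/\gamma)=M$, it follows that $w\le B$. Hence $h'\le2\mu M\gamma$.

(ii) Write $q=q_{c_0}$. Choose $\beta\ge c_0$ such that $\beta q'\ge aq/2$ on the compact interval where $q\le a/(2b)$. Define
\[
\eta(t)=\frac{M}{q(1)}e^{-at/2},\qquad H(t)=h_0+1+\int_0^t(c_0+\beta\eta),\qquad U=(1+\eta)\,q(H-x).
\]
Then
\[
U_t-dU_{xx}-f(U)=\eta\big[(1+\eta)(\beta q'+bq^2)-aq/2\big]\ge0.
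\]
Moreover $-\mu U_x(t,H)=(1+\eta)c_0\le H'$, $U_x(t,0)<0$, and $U(0,\cdot)\ge M$ on $[0,h_0]$. As $A\le a$, Lemma \ref{comp} gives $h<H\le c_0t+C$.

(iii) Let $\varphi(s)=K/(1+s)$ with $K=\max\{M,(c+2d)/b\}$. Then $c\varphi'-d\varphi''+b\varphi^2\ge0$ for $s\ge0$. Hence
\[
U(t,x)=\varphi(ct-l_0-x)+\varphi(ct-l_0+x)
\]
satisfies $U_t\ge dU_{xx}-bU^2$ in the region $|x|<\min\{h(t),ct-l_0\}$. The even extension of $u$ satisfies the opposite inequality there. At each point of the parabolic boundary, either $u=0$ or $U\ge K\ge M$. Thus $u\le U$, and $U\le2\varphi(ct-l_0-x)$ for $x\ge0$.
\end{proof}

\begin{remark}\label{compact}
Suppose $h(t)\to\infty$, let $t_n\to\infty$, and put $w_n(t,z)=w(t_n+t,z)$. By Lemma \ref{bounds}(i), both $w$ and the coefficients in \eqref{w} are bounded. The local $L^p$ estimates therefore bound $w_n$ in $W^{1,2}_p((-R,R)\times(0,R))$, for all $R,p<\infty$ and large $n$. Along a subsequence, $w_n$ converges weakly in these spaces to some $W$ with $0\le W\le M$. By the Sobolev embedding, $w_n\to W$ and $\partial_zw_n\to W_z$ locally uniformly on $\bR\times[0,\infty)$. In particular $h'(t_n+t)\to\mu W_z(t,0)$.
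\end{remark}

\subsection{Two auxiliary ODE problems}

We begin with the compactly supported waves.

\begin{lem}\label{wave}
For $0<k<c_0$, the solution $q_k$ of
\[
dq''-kq'+f(q)=0,\qquad q(0)=0,\quad \mu q'(0)=k
\]
has a first positive zero $\ell_k$, and $m_k:=\max_{[0,\ell_k]}q_k<a/b$.
\end{lem}

\begin{proof}
Let $[0,z_1)$ be the maximal interval on which $q'>0$ and $q<a/b$, and let $m$ be the supremum of $q$ there. Write $q'=P(q)$ and $q_{c_0}'=P_0(q_{c_0})$. On $[0,m)$,
\[
d(P_0-P)'=c_0-k+\frac{f}{PP_0}(P_0-P),\qquad (P_0-P)(0)=\frac{c_0-k}{\mu}>0.
\]
So $P_0-P$ increases, and $P_0>(c_0-k)/\mu$ on $[0,m)$. Since $\inf q_{c_0}'=0$, this forces $m<a/b$. If $z_1=\infty$, then $(dq'-kq)'\to-f(m)<0$, which contradicts $q'>0$. Thus $z_1<\infty$ and $q'(z_1)=0$. From then on $dq''=kq'-f(q)<0$ as long as $q>0$. So $q$ is concave and decreasing, and it reaches zero.
\end{proof}

To solve \eqref{V} we shoot from the free boundary, with its position as the parameter. For $L\in\bR$, let $Q_L(z)$, $z\ge0$, be the maximal solution of
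\begin{equation}\label{Q}
dQ''-cQ'+A(L-z)Q-bQ^2=0,\qquad Q(0)=0,\quad \mu Q'(0)=c.
\end{equation}
It continues to exist as long as it stays bounded. We call $L$ {\it admissible} if $Q_L$ is positive and bounded on $(0,\infty)$.

\begin{lem}\label{profile}
{\rm(i)} If $L$ is admissible, then $L>-l_0$, $Q_L'$ is negative and bounded on $[L+l_0,\infty)$, and $Q_L(\infty)=0$.

{\rm(ii)} If $c<c_0$, there is an admissible number.

{\rm(iii)} There is at most one admissible number, and there is none if $c\ge c_0$.
\end{lem}

\begin{proof}
Suppose that $Q=Q_L$ satisfies, at some point $z>0$,
\begin{equation}\label{escape}
Q>0,\qquad Q'\ge0,\qquad bQ>A(L-z).
\end{equation}
Then $dQ''=cQ'+Q\,(bQ-A(L-z))>0$. Since $A(L-z)$ is nonincreasing in $z$, the inequalities \eqref{escape} persist. So $Q$ is increasing and strictly convex from that point on. In particular it is unbounded and has no further zero.

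(i) If $L\le-l_0$, then \eqref{escape} holds for small $z$, so $L$ is not admissible. Let $L$ be admissible and $z\ge L+l_0$. There $A(L-z)\le0$, and \eqref{escape} must fail, so $Q'<0$. Thus $dQ'-cQ$ is negative, while its derivative is at least $bQ^2$. It follows that $Q'$ is bounded and $Q^2$ is integrable. As $Q$ decreases, $Q(\infty)=0$.

(ii) Let $I_-$ be the set of $L$ for which $Q_L$ has a positive zero. Let $I_+$ be the set of $L$ for which $Q_L$ exceeds $a/b$ before any positive zero. Zeros of $Q_L$ are simple, so both sets are open by continuous dependence. If $L\in I_+$, then \eqref{escape} holds at some point before any positive zero, so the sets are disjoint. We have seen that $(-\infty,-l_0]\subset I_+$. If $L\ge\ell_c$, then $Q_L=q_c$ on $[0,\ell_c]$, so $L\in I_-$. Since $\bR$ is connected, some $L$ lies in neither set. For this $L$ we have $0<Q_L\le a/b$ on $(0,\infty)$.

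(iii) Let $L$ be admissible and $Q=Q_L$. If some $L'>L$ is admissible, let $S=Q_{L'}$. If instead $c\ge c_0$, let $S=q_{c_0}$. We show that both cases are impossible. In each, $S$ is positive and bounded on $(0,\infty)$ and $S'$ is bounded (for $q_{c_0}$, because $dq_{c_0}'-c_0q_{c_0}$ decreases). Moreover
\begin{equation}\label{S}
dS''-cS'+A(L-z)S-bS^2\le0,\qquad S(0)=0,\quad S'(0)\le Q'(0),
\end{equation}
and the differential inequality is strict at $z=L+l_0$. The weighted Wronskian $\omega=de^{-\kappa z}(Q'S-QS')$ satisfies
\[
\omega'\ge be^{-\kappa z}QS(Q-S),\qquad \omega(\infty)=0.
\]
On a component $(z_1,z_2)$ of $\{Q>S\}$, with $z_2\le\infty$, we would have both $\omega'>0$ and $\omega(z_1)\ge0\ge\omega(z_2)$. Hence $\psi:=S-Q\ge0$. By \eqref{S},
\[
d\psi''-c\psi'+[A(L-z)-b(S+Q)]\psi\le0,\qquad \psi(0)=0,\qquad\psi\not\equiv0.
\]
The strong maximum principle and the Hopf lemma give $\psi'(0)>0$, contrary to \eqref{S}.
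\end{proof}

By part (i), a pair $(L,V)$ solves \eqref{V} if and only if $L$ is admissible and $V(y)=Q_L(L-y)$. So Lemma \ref{profile} proves the first assertion of Theorem \ref{tri}.

\section{The trichotomy}

The three alternatives in Theorem \ref{tri} exclude one another. It therefore remains to prove the following statement.

\begin{theo}\label{three}
Let $0<c<c_0$. Then $g(t)$ tends to $-\infty$, $L_*$ or $+\infty$ as $t\to\infty$. In these cases we have vanishing, borderline spreading and spreading, respectively.
\end{theo}

\subsection{Properties of $h(t)$}

We treat separately the cases where $g$ is and is not bounded above.

\begin{lem}\label{bounded}
Let $c>0$ and suppose that $\sup g<\infty$. Then either $g(t)\to-\infty$, or $g(t)$ tends to an admissible number $L$ and $w(t,\cdot)\to Q_L$ in $C^1_{\rm loc}([0,\infty))$.
\end{lem}

\begin{proof}
{\bf Step 1.} {\it The energy identity.} The function $v(t,y)=u(t,y+ct)$ satisfies
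\[
v_t=dv_{yy}+cv_y+A(y)v-bv^2,\qquad -ct<y<g(t).
\]
Define
\[
\rho=e^{\kappa y}\Big(\frac d2v_y^2-\frac{A(y)}2v^2+\frac b3v^3\Big),\qquad
E(t)=\int_{-ct}^{g(t)}\rho\,dy+\frac{cd^2}{2\mu^2}\,e^{\kappa g(t)}.
\]
The equation for $v$ gives
\begin{equation}\label{local}
\rho_t=(de^{\kappa y}v_yv_t)_y-e^{\kappa y}v_t^2.
\end{equation}
At $y=-ct$ we have $v_y=0$, so this endpoint contributes $c\rho(t,-ct)=O(e^{-\kappa ct})$ to $E'$. At $y=g(t)$ we have $v=0$, $v_y=-h'/\mu$ and $v_t=-g'v_y$, so this endpoint contributes
\[
\rho g'+de^{\kappa g}v_yv_t=-\frac{d}{2\mu^2}e^{\kappa g}g'(h')^2.
\]
The last term of $E$ has derivative $\frac{d}{2\mu^2}e^{\kappa g}g'c^2$. Since $(h')^2-c^2=g'(h'+c)$, we obtain
\begin{equation}\label{energy}
E'(t)=-\int_{-ct}^{g(t)}e^{\kappa y}v_t^2\,dy-\frac{d}{2\mu^2}e^{\kappa g}(g')^2(h'+c)+O(e^{-\kappa ct}).
\end{equation}

This computation needs no extra boundary regularity. The equation for $v$ is autonomous, so interior estimates for difference quotients in $t$ show that $v_{ty}$ is continuous in the interior. One may therefore integrate \eqref{local} over $-ct+\delta<y<g(t)-\delta$ and over a time interval, and then let $\delta\to0$. Only $v$, $v_y$ and $v_t$ occur in the result.

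As $g$ is bounded above, $E\ge-\frac{aM^2}{2\kappa}e^{\kappa g}$ is bounded below. Since $h'>0$, \eqref{energy} yields
\begin{equation}\label{diss}
\int_1^\infty\Big(\int_{-ct}^{g(t)}e^{\kappa y}v_t^2\,dy+e^{\kappa g}(g')^2\Big)\,dt<\infty.
\end{equation}

\smallskip\noindent
{\bf Step 2.} {\it The cluster values of $g$.} Suppose $t_n\to\infty$ and $g(t_n)\to L\in\bR$. Then $h(t)\to\infty$, and we take $w_n\to W$ along a subsequence as in Remark \ref{compact}. For $0\le t\le1$, put
\[
g_n(t)=g(t_n+t),\qquad r_n(t,z)=v_t(t_n+t,g_n(t)-z).
\]
The $g_n$ are uniformly bounded, because $g'$ is bounded. So \eqref{diss} shows that $g_n'\to0$ in $L^2(0,1)$ and $r_n\to0$ in $L^2((0,1)\times(0,R))$ for every $R$. In particular $g_n\to L$ uniformly, and $\mu W_z(t,0)=c$ for $0\le t\le 1$. Now let $n\to\infty$ in the two equalities
\[
\partial_tw_n+g_n'\partial_zw_n=r_n=d\partial_z^2w_n-c\partial_zw_n+A(g_n-z)w_n-bw_n^2.
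\]
The first shows that $W$ is independent of $t\in[0,1]$. The second then shows that it solves \eqref{Q}. Thus $W(0,\cdot)=Q_L$ and $0\le Q_L\le M$. The zeros of $Q_L$ are simple, so $Q_L>0$ on $(0,\infty)$ and $L$ is admissible. The limit does not depend on the subsequence, so $w(t_n,\cdot)\to Q_L$ in $C^1_{\rm loc}([0,\infty))$ along the whole sequence.

If $\liminf g<\limsup g$, then every number strictly between them is a cluster value of $g$, and hence admissible. This contradicts Lemma \ref{profile}(iii). So $g$ has a limit in $[-\infty,\infty)$. If it is finite, the preceding paragraph applies to every sequence $t_n\to\infty$.
\end{proof}

\begin{lem}\label{unbounded}
Let $c<k<c_0$ and suppose that $\sup g=\infty$. Then there are $T>0$ and $X$ such that
\begin{equation}\label{seed}
[X-\ell_k,X]\subset(cT,h(T))\qquad\text{and}\qquad u(T,\cdot)>m_k\ \text{ on }[X-\ell_k,X].
\end{equation}
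\end{lem}

\begin{proof}
Since $m_k<a/b$, we can fix $R>\ell_k$ so large that $\lambda:=a-d\pi^2/R^2$ satisfies
\[
\frac\lambda b\cos\frac{\pi\ell_k}{2R}>m_k.
\]
For integers $n>h_0$, let $t_n$ be the first time at which $g=n$. Then $t_n\to\infty$ and $h'(t_n)\ge c$. Take $w_n\to W$ along a subsequence as in Remark \ref{compact}. Since $g(t_n+t)\to\infty$ locally uniformly in $t$,
\[
W_t=dW_{zz}-\mu W_z(t,0)W_z+f(W),\qquad W\ge0,\qquad \mu W_z(0,0)\ge c.
\]
By the strong maximum principle, $W(0,z)>0$ for all $z>0$. Put $x_n=h(t_n)-R$. Then there is $\eta_0>0$ such that, for all large $n$ in the subsequence,
\[
u(t_n,x)\ge\eta_0\qquad\text{for }|x-x_n|\le R/2.
\]

Let $\eta$ solve $\eta'=\lambda\eta-b\eta^2$ with $\eta(0)=\eta_0$. As $\eta(t)\to\lambda/b$, there is $\tau>0$, independent of $n$, with $\eta(\tau)\cos\frac{\pi\ell_k}{2R}>m_k$. Fix a large $n>c\tau+3R/2$ in the subsequence. Since $h$ is increasing, the rectangle $0\le t-t_n\le\tau$, $|x-x_n|\le R/2$ lies in the region $ct<x<h(t)$, where $A=a$. On this rectangle,
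\[
U(t,x)=\eta(t-t_n)\cos\frac{\pi(x-x_n)}R
\]
satisfies $U_t-dU_{xx}=aU-b\eta U\le f(U)$, and $U\le u$ on the parabolic boundary. Hence $U\le u$ throughout. This gives \eqref{seed} with $T=t_n+\tau$ and $X=x_n+\ell_k/2$.
\end{proof}

\subsection{The case of spreading}

Suppose that \eqref{seed} holds for some $k\in(c,c_0)$, and put $H(t)=X+k(t-T)$. For $t\ge T$, the interval $[H(t)-\ell_k,H(t)]$ lies in $\{x>ct\}$. So $(q_k(H-x),H)$ is a subsolution with $\xi=H-\ell_k$, and it vanishes on $x=\xi$. Lemma \ref{comp} gives, for $t>T$,
\begin{equation}\label{lower}
h(t)>H(t),\qquad u\big(t,H(t)-\ell_k/2\big)>q_k(\ell_k/2)>0.
\end{equation}

\begin{lem}\label{spread}
If $0<c<c_0$ and $\sup g=\infty$, then spreading occurs. In particular $g(t)\to\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{unbounded}, \eqref{lower} is available for every $k\in(c,c_0)$. With Lemma \ref{bounds}(ii) this gives $h(t)/t\to c_0$. Lemma \ref{bounds}(iii) shows that $u\to0$ uniformly for $0\le x\le(c-\epsilon)t$.

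Choose $k_1,k_2$ with $c<k_1<c+\epsilon<(1-\epsilon)c_0<k_2<c_0$. By \eqref{lower}, there is a wedge
\[
\Omega=\{t\ge T_1,\ k_1t+X_1\le x\le k_2t+X_2\}\subset\{ct<x<h(t)\}
\]
on whose sides and base $u\ge\delta$, for some $\delta\in(0,a/b)$. Since $f(\delta)>0$, the maximum principle gives $u\ge\delta$ in $\Omega$.

Let $t_n\to\infty$ and $(c+\epsilon)t_n\le x_n\le(1-\epsilon)h(t_n)$. Then $(t_n,x_n)\in\Omega$ for large $n$, and its distance to $\partial\Omega$ tends to infinity. By interior estimates, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a solution of $U_t=dU_{xx}+f(U)$ on $\bR^2$ with $\delta\le U\le M$. Compare $U$ with the solutions of $\eta'=f(\eta)$ that equal $\delta$ and $M$ at time $-s$, and let $s\to\infty$. This gives $U(0,0)=a/b$. Hence $u(t_n,x_n)\to a/b$, as required.
\end{proof}

\subsection{The case of vanishing}

Integrating the equation in \eqref{MP} and using the boundary conditions, we obtain the mass identity
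\begin{equation}\label{mass}
N(t):=h(t)+\frac\mu d\int_0^{h(t)}u\,dx,\qquad
N'(t)=\frac\mu d\int_0^{h(t)}\big(A(x-ct)u-bu^2\big)\,dx.
\end{equation}

\begin{lem}\label{vanish}
If $c>0$ and $g(t)\to-\infty$, then vanishing occurs.
\end{lem}

\begin{proof}
For large $t$ we have $g(t)\le-l_0$, so $N'\le0$. Thus the increasing function $h\le N$ has a finite limit. By Lemma \ref{bounds}(iii), $\max u(t,\cdot)\le C/(1-l_0-g(t))\to0$.
\end{proof}

\subsection{The case of borderline spreading}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemmas \ref{spread} and \ref{vanish}, we may assume that $g$ is bounded above and does not tend to $-\infty$. Lemma \ref{bounded} then gives $g(t)\to L_*$ and $w(t,\cdot)\to Q_{L_*}$ locally uniformly. For $z\ge g(t)+l_0$, Lemma \ref{bounds}(iii) reads
\[
w(t,z)\le\frac{C}{1+z-g(t)-l_0}.
\]
Since also $Q_{L_*}(\infty)=0$, the convergence is uniform for $0\le z\le h(t)$. As $Q_{L_*}(h(t)-x)=V_*(x-h(t)+L_*)$, this is borderline spreading. Theorems \ref{three} and \ref{tri} are proved.
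\end{proof}

\section{Parameterized initial functions}

Let $0<c<c_0$, fix $\phi$ satisfying \eqref{u0}, and let $(u_\sigma,h_\sigma)$ be the solution with $u_0=\sigma\phi$, $\sigma>0$. Write $N_\sigma$ for the corresponding function in \eqref{mass}. We recover the threshold result of \cite[Section 4]{DWZ}.

\begin{theo}
There is $\sigma_0\in(0,\infty]$ such that $(u_\sigma,h_\sigma)$ exhibits vanishing for $\sigma<\sigma_0$, borderline spreading for $\sigma=\sigma_0$, and spreading for $\sigma>\sigma_0$. If $h_0\ge\ell_c$, then $\sigma_0<\infty$.
\end{theo}

\begin{proof}
{\bf Step 1.} {\it Monotonicity and continuity in $\sigma$.} Let $\sigma_1<\sigma_2$, and use the indices $1,2$ for the two solutions. Since $h_1'(0)<h_2'(0)$, Lemma \ref{comp} gives $h_1<h_2$, and $u_1<u_2$ on $(0,h_1]$, for $t>0$. Hence
\[
D:=N_2-N_1=|h_2-h_1|+\frac\mu d\|u_2-u_1\|_{L^1},
\]
and \eqref{mass} gives $D'\le aD$. So for each $T>0$, the numbers $h_\sigma(T)$, $N_\sigma(T)$ and the function $u_\sigma(T,\cdot)\in L^1$ depend continuously on $\sigma$. By interior estimates, the last is also continuous for uniform convergence on compact subsets of $(0,h_\sigma(T))$.

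\smallskip\noindent
{\bf Step 2.} {\it Vanishing and spreading are open conditions.} Vanishing occurs if and only if $N_\sigma(T)<cT-l_0$ for some $T$. Necessity is clear. Conversely, $N_\sigma'\le0$ as long as $N_\sigma(t)<ct-l_0$, so this inequality persists. Then $h_\sigma$ is bounded and Lemma \ref{vanish} applies.

The condition holds for small $\sigma$ if we fix $T>(h_0+l_0)/c$, because $N_\sigma'\le a(N_\sigma-h_0)$ and $N_\sigma(0)-h_0=O(\sigma)$. So vanishing occurs exactly on an interval $(0,\sigma_0)$ with $0<\sigma_0\le\infty$.

Fix $k\in(c,c_0)$. By Lemma \ref{unbounded}, \eqref{lower} and Lemma \ref{spread}, spreading occurs if and only if \eqref{seed} holds for some $T$ and $X$. So it occurs exactly on an interval $(\sigma^0,\infty)$ with $\sigma_0\le\sigma^0\le\infty$. All remaining values of $\sigma$ give borderline spreading.

If $h_0\ge\ell_c$ and $\sigma$ is large, then $\sigma\phi(x)\ge q_c(\ell_c-x)$ on $[0,\ell_c]$ and $h_\sigma'(0)>c$. Lemma \ref{comp}, with $\xi=ct$ and the subsolution $q_c(ct+\ell_c-x)$, gives $h_\sigma(t)>ct+\ell_c$. Thus $\sigma_0<\infty$.

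\smallskip\noindent
{\bf Step 3.} {\it We show that $\sigma_0=\sigma^0$.} Otherwise there are two borderline values $\sigma_1<\sigma_2$. Put $\xi(t)=ct-l_0$. By Lemma \ref{profile}(i), $V_*'>0$ on $[-l_0-1,-l_0]$. By Lemma \ref{bounded}, there is therefore $T$ such that, for $t\ge T$, we have $1<\xi(t)<h_1(t)$ and $u_2(t,\cdot)$ is increasing on $[\xi(t)-1,\xi(t)]$.

Choose $\tau\in(0,1)$ so small that $h_1(T)+\tau<h_2(T)$ and $u_1(T,x-\tau)\le u_2(T,x)$ for $\xi(T)\le x\le h_1(T)+\tau$. Since $A$ is nondecreasing, $(u_1(t,x-\tau),h_1+\tau)$ is a subsolution. On the left boundary,
\[
u_1(t,\xi-\tau)<u_2(t,\xi-\tau)\le u_2(t,\xi).
\]
Lemma \ref{comp} gives $h_2-h_1>\tau$ for all $t>T$. This is impossible, since $h_1-ct$ and $h_2-ct$ both tend to $L_*$.
\end{proof}

\section{Proof of Theorem \ref{fast}}

Let $c\ge c_0$. By Lemma \ref{bounds}(ii), $g$ is bounded above. By Lemma \ref{profile}(iii), no number is admissible. So Lemma \ref{bounded} gives $g(t)\to-\infty$, and vanishing follows from Lemma \ref{vanish}. \qed

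\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, {\it The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C. J. Nagelkerke and P. A. Zegeling, {\it Can a species keep pace with a shifting climate?}, Bull. Math. Biol. 71 (2009), 399--429.

\bibitem{BG} J. Bouhours and T. Giletti, {\it Extinction and spreading of a species under the joint influence of climate change and a weak Allee effect: a two-patch model}, arXiv:1601.06589.

\bibitem{BN} J. Bouhours and G. Nadin, {\it A variational approach to reaction diffusion equations with forced speed in dimension 1}, arXiv:1310.3689.

\bibitem{BDK} G. Bunting, Y. Du and K. Krakowski, {\it Spreading speed revisited: analysis of a free boundary model}, Netw. Heterog. Media 7 (2012), 583--603.

\bibitem{DLN} P. V. Dinh, P. Le and T. D. Nguyen, {\it Spreading--vanishing dynamics and speed selection in a free-boundary competition model under a shifting climate}, arXiv:2609.14679.

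\bibitem{DL} Y. Du and Z. Lin, {\it Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary}, SIAM J. Math. Anal. 42 (2010), 377--405.

\bibitem{DM} Y. Du and L. Ma, {\it Logistic type equations on $\bR^N$ by a squeezing method involving boundary blow-up solutions}, J. London Math. Soc. 64 (2001), 107--124.

\bibitem{DMZ} Y. Du, H. Matsuzawa and M. Zhou, {\it Sharp estimate of the spreading speed determined by nonlinear free boundary problems}, SIAM J. Math. Anal. 46 (2014), 375--396.

\bibitem{DWZ} Y. Du, L. Wei and L. Zhou, {\it Spreading in a shifting environment modeled by the diffusive logistic equation with a free boundary}, J. Dynam. Differential Equations 30 (2018), 1389--1426; arXiv:1508.06246.

\bibitem{FM} P. C. Fife and J. B. McLeod, {\it The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.

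\bibitem{GST} H. Ghidouche, Ph. Souplet and D. Tarzia, {\it Decay of global solutions, stability and blowup for a reaction-diffusion problem with free boundary}, Proc. Amer. Math. Soc. 129 (2001), 781--792.

\bibitem{GLZ} H. Gu, B. Lou and M. Zhou, {\it Long time behavior of solutions of Fisher-KPP equation with advection and free boundaries}, J. Funct. Anal. 269 (2015), 1714--1768.

\bibitem{HHSD} Y. Hu, X. Hao, X. Song and Y. Du, {\it A free boundary problem for spreading under shifting climate}, arXiv:1908.04041.

\bibitem{LD} C. Lei and Y. Du, {\it Asymptotic profile of the solution to a free boundary problem arising in a shifting climate model}, Discrete Contin. Dyn. Syst. Ser. B 22 (2017), 895--911.

\bibitem{LBSF} B. Li, S. Bewick, J. Shang and W. F. Fagan, {\it Persistence and spread of a species with a shifting habitat edge}, SIAM J. Appl. Math. 74 (2014), 1397--1417.

\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

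\bibitem{Mat} H. Matsuzawa, {\it A free boundary problem for the Fisher-KPP equation with a given moving boundary}, arXiv:1708.01995.

\end{thebibliography}

\end{document}
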